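# The Gevrey Order of Every Solution to Certain Sums of Squares in Two Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bove and Mughetti showed that $P=D_x^2+x^{2(q-1)}D_y^2+y^{2a}D_y^2$ is not Gevrey hypoelliptic below the order $s_0=aq/(aq-q+1)$. We prove that every solution with analytic right hand side is either analytic or has $k$-th derivatives of size exactly $k!^{s_0}$, up to geometric factors, for all large $k$.

The main step applies to all analytic sub-Laplacians and all sums of two squares in the plane that satisfy the bracket condition. Every solution with analytic right hand side has a least Gevrey order, and this order belongs to a finite set computed from the Puiseux expansions of the degeneracy curve. An example shows that orders strictly between $1$ and the largest element of this set can occur.

## 1. Introduction and Statement of the Results

Fix integers $q\ge2$, $a\ge1$ and let
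$$P=D_x^2+x^{2(q-1)}D_y^2+y^{2a}D_y^2,\qquad \frac1{s_0}=1-\frac{q-1}{aq},\tag{1.1}$$
where $D=-i\partial$. We work with germs at the origin of $\mathbb R^2$. Thus $u\in G^s$ means that $|\partial^\alpha u|\le C^{|\alpha|+1}\alpha!^s$ near $0$, and $G^1$ is the analytic class.

The characteristic set of $P$ is a line in the fiber over $0$, so the Treves conjecture predicts non-analytic solutions. Métivier [15] treated the case $q=2$, $a=1$. Bove and Mughetti [4] proved, for all $q$ and $a$, that $P$ is not $G^s$ hypoelliptic when $1\le s<s_0$. Chinni [8] found the threshold for another family. Upper bounds for related operators are in [3, 6], and sums of two squares are studied in [9] and in the recent preprint [5].

These results concern the worst solution. To our knowledge, it was not known which regularities an individual solution can have.

**Theorem 1.** *Let $u$ be a distribution such that $Pu$ is analytic near $0$. Then either $u$ is analytic near $0$, or for every sufficiently small neighborhood $\mathcal U$ of $0$ there is $C$ such that*
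$$C^{-k}k!^{s_0}\le\sup_{\mathcal U}|\partial_y^ku|\le C^kk!^{s_0}\qquad\text{for all large }k.$$

The second case occurs by [4]; this existence statement is the only fact we take from that paper. Theorem 1 says that *every* non-analytic solution shows the optimality of $s_0$. No such solution lies in the Beurling class of order $s_0$, or in a Denjoy–Carleman class $C^{\{M_k\}}$ with $\liminf(M_k/k!^{s_0})^{1/k}=0$.

Behind this is a general result. Consider
$$L=\partial_x^2+V\partial_y^2+b\,\partial_y+e\,\partial_x+g,\tag{1.2}$$
with real valued analytic coefficients, under the following assumptions.

* **(H1)** $V$ is a finite sum of squares of real analytic functions, and $V(x,0)$ vanishes at $0$ to order $2q-2$, with $2\le q<\infty$.
* **(H2)** $|b|\le C(|V|^{1/2}+|V_y|)$ in a complex neighborhood of $0$.

Near a non-elliptic point, every operator $\sum X_j^*X_j$ and every operator $X_1^2+X_2^2$, formed with analytic vector fields satisfying the bracket condition, reduces to this form (Appendix A).

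By the theorems of Weierstrass and Puiseux,
$$V=E(x,y)\prod_{j=1}^{2q-2}(x-x_j(y)),\qquad E(0,0)>0.$$
The roots may be real or multiple. Let $h_{jk}\in\mathbb Q\cup\{\infty\}$ be the order of $x_j-x_k$ at $y=0$. For $x_j\ne x_k$ put
$$\rho_{jk}=h_{jk}+\frac12\sum_{l=1}^{2q-2}\min(h_{jl},h_{jk}),\qquad \Sigma(L)=\Big\{\frac{\rho_{jk}}{\rho_{jk}-1}:\ x_j\neq x_k\Big\}.$$
By (2.1) below, $\Sigma(L)$ is a finite set of rational numbers in $(1,q]$.

**Theorem 2.** *Assume* (H1) *and* (H2)*, and let $u$ be a distribution such that $Lu$ is analytic near $0$. Then $\{s\ge1:u\in G^s\}$ has a least element $s(u)$, and*
$$s(u)\in\{1\}\cup\Sigma(L).$$

For $V=x^{2q-2}+x^{2p-2}y^{2a}$, $1\le p<q$, the set $\Sigma$ is the single point $aq/(aq-q+p)$. This covers $P$ and the operators of [8]. In general the smaller elements of $\Sigma$ cannot be discarded.

**Theorem 3.** *Let $L=\partial_x^2+\partial_y(x^2+y^4)(x^2+y^6)\partial_y$, so that $\Sigma(L)=\{8/7,\,6/5\}$. Then $Lu=0$ has a solution with $s(u)=8/7$.*

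Theorem 2 is an analogue of Ramis' theorem [17] on the exact Gevrey order of formal solutions of linear ODEs. We do not determine in general which elements of $\Sigma(L)$ are attained, nor whether (H2) can be removed.

Here is the plan. Sections 2 and 3 express the regularity of $u$ through the decay of a transform $F(x,\eta)$ that is holomorphic in $\eta$. In Section 4 a forbidden rate of decay produces a subharmonic function $\psi$. In Sections 5 and 6 we show that a function touching $\psi$ from above has its gradient in one of finitely many directions. Section 7 derives a contradiction, which proves Theorem 2. Sections 8 and 9 prove Theorems 1 and 3.

Several classical ideas enter. Section 2 uses the parameter trick, as in [2]. Section 4 uses Pólya peaks, and Section 6 the Wiman–Valiron method [12]. Section 7 is an Alexandrov–Bakelman–Pucci argument [7], and Section 8 is in the spirit of Agmon and Nirenberg [1]. Section 9 uses a Morawetz multiplier [16]. Appendix B uses the progressive paths of complex WKB theory [11].

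## 2. Holomorphic Extension to Sectors

Subtracting an analytic solution, we may assume $Lu=0$. By (H1), $L$ has the form $\sum X_j^2+X_0+g$ with analytic coefficients and bracket generating $X_j$. For such operators $u$ is smooth [13] and belongs to $G^s$ for some finite $s$ [10].

Conjugating by $\exp(-\frac12\int_0^xe)$ changes $b$ by a multiple of $V$, so we may also assume $e=0$. Fix a small $\delta_0$ such that the coefficients, (H2) and the factorization make sense for complex $|x|,|y|\le4\delta_0$.

Each function whose square occurs in (H1) is $O(|x|^{q-1}+|y|)$. Hence $V=V(x,0)+O(|x|^{q-1}|y|+|y|^2)$, and
$$|V|^{1/2}+|V_y|+|b|\le C(|x|^{q-1}+|y|),\qquad |x_j(y)|+|yx_j'(y)|\le C|y|^{\frac1{q-1}}.\tag{2.1}$$
A nonzero convergent Puiseux series $f$ satisfies, for small $y$,
$$f(y')/f(y)=1+O(|y'/y-1|)\qquad\text{when }|y'/y-1|\le3/4.\tag{2.2}$$

We use the linear Cauchy–Kovalevskaya theorem in the following form (see [19]).

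**(CK)** Suppose that an operator of the form (1.2) has holomorphic coefficients bounded by $B$ on $\{|x|<2,\ |y|<A\}$, with $A\ge A(B)$. Then bounded holomorphic Cauchy data on $x=0$ give a holomorphic solution $w$ on $\{|x|<2,\ |y|<A/2\}$, and $|w|+|w_x|$ is at most a constant times the bound of the data.

Local existence also holds for real $x$ when the right hand side is only smooth, or $L^2$, in $x$ and holomorphic in $y$. Uniqueness on the real domain is Holmgren's theorem.

**Lemma 2.1.** *Let $u$ be smooth and $Lu=0$ near $0$. There is $c>0$ such that, for small real $x$ and $y_0$, the function $u(x,\cdot)$ extends holomorphically to $|y-y_0|<c(|y_0|+|x|^q)$, with a uniform bound.*

*Proof.* Let $y_0\ne0$. Put $x=|y_0|^{1/q}X$ and $y=y_0(1+Y)$, with $(X,Y)\in\mathcal Q=(-\frac12,\frac12)^2$. The equation becomes
$$u_{XX}+(\tilde Vu_Y)_Y+\tilde bu_Y+\tilde gu=0,\qquad \tilde V=E\prod(X-X_j(Y)).$$
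By (2.1) and (H2), for complex $|X|,|Y|\le3/4$,
$$|X_j|+|X_j'|+|\tilde g|\le\frac\epsilon2,\qquad|\tilde b|\le C\epsilon\Big(|\tilde V|^{1/2}+\sum_j\frac{|\tilde V|}{|X-X_j|}\Big),$$
where $\epsilon\to0$ as $y_0\to0$.

For real $Y$, the functions $\operatorname{Re}X_j$ and $\operatorname{Im}X_j$ are rescaled Puiseux series, which we continue analytically. Call *nodes* the distinct functions $\operatorname{Re}X_j$ and the constants $\pm\epsilon$. For small $y_0$ the nodes do not cross.

Take $\chi\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Define $\Xi_t(X,Y)=(\hat X,\hat Y)$ by $\hat Y=Y+t\chi(X)\chi(Y)$ and the following rule. For $|X|\ge\epsilon$, let $\hat X=X$. For $|X|\le\epsilon$, let $\hat X$ be the piecewise affine function of $X$ that sends each node at $Y$ to the same node at $\hat Y$.

The map $\Xi_t$ is holomorphic in $t$ for $|t|<c$, and equals the identity near $\partial\mathcal Q$. Apply (2.2) to the gaps between nodes and to the $\operatorname{Im}X_j$; the two outer gaps are comparable to $\epsilon$ and have derivative $O(\epsilon)$. Uniformly in $y_0$, we get
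$$D\Xi_t=\mathrm{Id}+O(t),\qquad \hat X-X_j(\hat Y)=(X-X_j(Y))(1+O(t)).$$
So $\tilde V\circ\Xi_t=\tilde V(1+O(t))$. Since $V\ge0$, at a real point each number $|X-X_j|$ occurs at least twice in the product. Hence $|\tilde b\circ\Xi_t|\le C\epsilon\tilde V^{1/2}$. Finally, $\partial_X\hat Y=0$ unless $|X|\ge\frac14$, where $\tilde V\ge c$.

Let $\mathcal H$ be the completion of $C_0^\infty(\mathcal Q)$ for the form $\int|v_X|^2+\tilde V|v_Y|^2$. By Poincaré's inequality this form controls the $L^2$ norm. Pull back the weak form of the equation by $\Xi_t$. The estimates above show that the resulting form $B_t$ is holomorphic in $t$ and differs from the scalar product of $\mathcal H$ by $O(|t|+\epsilon)$.

For small real $t$, the map $\Xi_t$ is a bi-Lipschitz homeomorphism of $\mathcal Q$. Then $v_t=u\circ\Xi_t-u\in\mathcal H$ solves $B_t(v_t,\cdot)=-B_t(u,\cdot)$. By Lax–Milgram, $v_t$ extends to a bounded holomorphic function of $t$ in a disc independent of $y_0$.

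For $\epsilon<X<\frac14$ and $|Y|<\frac14$ we have $u\circ\Xi_t=u(X,Y+t)$. Thus $u$ is bounded and holomorphic in a fixed disc $|Y|<c$, with values in $L^2(\epsilon,\frac14)$. By the equation, the same holds in a smaller disc with values in $H^2(\epsilon,\frac14)$. Since $\epsilon\to0$, (CK) with data on $X=\epsilon$ extends $u$ to a fixed polydisc about $0$. This proves the lemma for $|x|\le c|y_0|^{1/q}$.

If $|x_0|>c|y_0|^{1/q}$, put $x=x_0(1+X)$ and $y=y_0+|x_0|^qY$. By (2.1) the new equation is uniformly elliptic, with bounded holomorphic coefficients. The interior analytic estimates complete the proof. ∎

Next we separate positive and negative frequencies. The Cauchy integral $\frac1{2\pi i}\int_{-c}^c\frac{u(x,t)}{t-y}dt$ is smooth up to $(-c,c)$ from both sides and has jump $u$. Its image under $L$ has no jump, so it is holomorphic in $y$ near $0$. Subtracting a solution given by (CK), we obtain
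$$u=U^+-U^-,\qquad LU^\pm=0,$$
where $U^\pm$ is holomorphic in $y$ in a half disc $\pm\operatorname{Im}y>0$ and smooth up to the diameter. The reflection $y\mapsto-y$ preserves the hypotheses and $\Sigma(L)$, so it suffices to study $U=U^+$.

## 3. A Fourier–Laplace Transform

Apply Lemma 2.1 to $U^\pm$. Choose a small $\alpha>0$, then a small interval $I=[-\delta_1,\delta_1]$, and then $\delta\le\delta_0/4$ small compared with $\delta_1^q$. For $x\in I$, the function $U$ is bounded and holomorphic in
$$\Omega=\{0<|y|<2\delta,\ -4\alpha<\arg y<\pi+4\alpha\}.$$
For $|x|\ge\delta_1/2$ it is holomorphic in the whole disc $|y|<2\delta$. The equation persists by analytic continuation. So by (CK), $U$ is holomorphic in both variables near these sets.

Let $\gamma$ be the arc of $|y|=\delta$ on which $\arg y$ decreases from $\pi+3\alpha$ to $-3\alpha$. Define
$$F(x,\eta)=\int_\gamma e^{-iy\eta}U(x,y)\,dy,\qquad N(\eta)=\max_{x\in I}|F(x,\eta)|,\qquad S=\{|\arg\eta|\le\alpha\}.$$
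Then $F$ is entire in $\eta$ and $\log N$ is subharmonic. For $f$ holomorphic on $|y|\le\delta$, write $f(i\partial_\eta)F=\int_\gamma e^{-iy\eta}fU\,dy$. The following facts hold for $|\arg\eta|\le2\alpha$.

* **(F1)** $N$ is bounded. To see this, deform $\gamma$ to two radii.
* **(F2)** For each $\epsilon>0$ and complex $x$ close enough to $I$, we have $|f(i\partial_\eta)F|\le C_\epsilon e^{\epsilon|\eta|}\max_{|y|\le\delta}|f|$, and likewise for $F_x$. Here we join the two radii by an arc of radius $\epsilon$.
* **(F3)** $F$ and $F_x$ are $O(e^{-c|\eta|})$ in a complex neighborhood of $\{x\in I:|x|\ge\delta_1/2\}$. Here we deform $\gamma$ to its chord.

Integration by parts gives, for $x$ near $I$,
$$F_{xx}=\mathcal V(x,i\partial_\eta;\eta)F+O(e^{-c|\eta|}),\qquad\mathcal V(x,y;\eta)=\eta^2V-i\eta(b-2V_y)+g_1.\tag{3.1}$$
The function $g_1(x,y)$ is holomorphic, and the last argument of $\mathcal V$ is a frozen parameter.

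**Lemma 3.1.** (i) *Let $m_k=\max_{I\times[-\delta,\delta]}|\partial_y^ku|$. For $k\ge1$ and real $\eta\ge Ck$,*
$$N(\eta)\le C\eta^{-k}(m_k+C^kk!)+Ce^{-c\eta}.\tag{3.2}$$
(ii) *If $s\ge1$ and $N(\eta)\le Ce^{-c\eta^{1/s}}$ for $\eta>0$, then $|\partial_y^kU|\le C^{k+1}k!^s$ near $0$.*

*Proof.* (i) Deform $\gamma$ to the union of $[-\delta,\delta]$ and its two arcs in the lower half plane. Replacing $U$ by $u$ costs $O(e^{-c\eta})$, because $U^-$ is holomorphic below the real axis. Now integrate by parts $k$ times, using that $u$ is holomorphic near the two arcs.

(ii) For small $y$ with $\operatorname{Im}y>0$, Cauchy's formula gives
$$\frac1{2\pi}\int_0^\infty e^{iy\eta}F\,d\eta=U(x,y)+\frac1{2\pi i}\int_\gamma\frac{U(x,y')}{y'-y}dy'.$$
The last term is holomorphic for $|y|<\delta$. ∎

The next lemma compares $F$ at different points $x$.

**Lemma 3.2.** *There is $C_1$ with the following property. For each small $\epsilon>0$ there are $r_\epsilon,c_\epsilon,C_\epsilon>0$ such that, if $\eta\in S$, $|\eta|\ge1$, $x'\in I$, $x''\in\mathbb C$ and $r=|x''-x'|\le r_\epsilon$, then*
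$$|F(x'',\eta)|\le C_\epsilon e^{C_1|\eta|r(|x'|+r)^{q-1}}\max_{|\eta'-\eta|\le\epsilon|\eta|}(|F|+|F_x|)(x',\eta')+C_\epsilon e^{-c_\epsilon|\eta|},\tag{3.3}$$
$$|F_x(x',\eta)|\le C_\epsilon|\eta|^2\max_{|\eta'-\eta|\le\epsilon|\eta|}N(\eta')+C_\epsilon e^{-c_\epsilon|\eta|}.\tag{3.4}$$

*Proof.* Suppose that $f=\sum f_ky^k$ satisfies $|f|\le e^{\epsilon|\eta||y|/8}$ for $|y|\le\delta_0$. We claim that
$$|f(i\partial_\eta)F(x',\eta)|\le2\max_{|\eta'-\eta|\le\epsilon|\eta|}|F(x',\eta')|+C_\epsilon e^{-c_\epsilon|\eta|},\tag{3.5}$$
and likewise for $F_x$. For $k\le k_0=\epsilon\delta_0|\eta|/4$, Cauchy's inequality gives $|f_k|\le e^{k/2}(\epsilon|\eta|/(4k))^k$. So the $k$-th term is at most $2^{-k}$ times the maximum. The rest of the series is $O(2^{-k_0})$ on $|y|\le\delta$, and (F2) applies. This proves (3.5).

Together with (3.1), this bounds $F_{xx}$ on $I$, and (3.4) follows by interpolation.

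For (3.3), solve ${}^tLw=0$ with $w=0$ and $w_x=e^{-iy\eta}$ on $x=x''$. Given $|y'|\le\delta_0$, put $m=(|x'|+r)^{q-1}+|y'|$, $x=x''+rX$ and $y=y'+rmY$. By (2.1), the new coefficients on $\{|X|<2,\ |Y|<A\}$ are bounded independently of $A$, as long as $Ar\le1$. So (CK) gives
$$(|w|+|w_x|)(x,y')\le C|e^{-iy'\eta}|\,e^{C_1|\eta|rm}\qquad\text{for }|x-x''|\le r.$$
By Green's formula,
$$F(x'',\eta)=\int_\gamma(Uw_x-U_xw)(x',y)\,dy+O(e^{-c|\eta|}),$$
where the error comes from the endpoints of $\gamma$. Now apply (3.5) to suitable multiples of $e^{iy\eta}w_x(x',y)$ and $e^{iy\eta}w(x',y)$. ∎

The central statement of the paper is the following.

**Proposition 3.3.** *Let $1\le s'<s$ and $\Sigma(L)\cap(s',s]=\emptyset$. If $N(\eta)\le Ce^{-c\eta^{1/s}}$ for $\eta>0$, then $N(\eta)\le C'e^{-c'\eta^{1/s'}}$ for $\eta>0$.*

We prove it by contradiction in Sections 4–7.

## 4. Passing to a Subharmonic Limit

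Put $\lambda_{jk}=1-1/\rho_{jk}$ and $\lambda_1=1/s'$. Choose $\lambda_0\in(0,1/s)$ so that no $\lambda_{jk}$ lies in $[\lambda_0,\lambda_1)$.

By (F1) and the Phragmén–Lindelöf principle, after multiplying $U$ by a constant we have $\log N\le-1-c|\eta|^{1/s}$ on $S$. Suppose the conclusion fails, that is,
$$\liminf_{t\to+\infty}t^{-\lambda_1}|\log N(t)|=0.\tag{4.1}$$
Set
$$\phi_n(t)=\int_0^t\tau^{\lambda_1-1}(1+\tau/n)^{\lambda_0-\lambda_1}d\tau,\qquad\chi(\theta)=(\alpha^2-\theta^2)^2.$$
Both $1+t\phi_n''/\phi_n'$ and $t\phi_n'/\phi_n$ take values in $[\lambda_0,\lambda_1]$, and $\phi_n$ increases to $t^{\lambda_1}/\lambda_1$ as $n\to\infty$. Since $\lambda_0<1/s$, the minimum
$$\epsilon_n=\min_S\frac{|\log N(\eta)|}{\phi_n(|\eta|)\chi(\arg\eta)}$$
is attained at an interior point $\eta_n$. By (4.1), $\epsilon_n\to0$, and hence $|\eta_n|\to\infty$.

At $\eta_n$ the function $-\epsilon_n\phi_n\chi$ touches $\log N$ from above. So $t(t\phi_n')'\chi+\phi_n\chi''\le0$ there. This forces $\chi''\le0$, that is, $|\arg\eta_n|\le\alpha/\sqrt3$.

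From now on we usually omit the index $n$ and pass to subsequences freely. Put
$$R=|\eta_n|,\qquad\Lambda=\epsilon_n\phi_n(R),\qquad\kappa=\Lambda/R.$$
Then
$$cR^{1/s}\le\Lambda=o(R^{\lambda_1}),\qquad\kappa\to0.\tag{4.2}$$

The functions $\psi_n(\zeta)=\Lambda^{-1}\log N(R\zeta)$ are subharmonic and negative in the interior of $S$, and bounded below at $\eta_n/R$. By [14, Theorem 4.1.9] they converge in $L^1_{\rm loc}$ to a subharmonic function $\psi$, and
$$\limsup\psi_n(\zeta_n)\le\psi(\zeta)\qquad\text{whenever }\zeta_n\to\zeta.\tag{4.3}$$
By the sub-mean value inequality, every $\zeta$ is the limit of a sequence with $\psi_n(\zeta_n)\to\psi(\zeta)$.

We may also assume that $\eta_n/R\to\zeta_*$ and that $\phi_n(Rt)/\phi_n(R)\to\phi(t)$ in $C^\infty_{\rm loc}(0,\infty)$. With $\Phi(\zeta)=-\phi(|\zeta|)\chi(\arg\zeta)$, we obtain
$$\psi\le\Phi,\qquad\psi(\zeta_*)=\Phi(\zeta_*),\qquad\phi'>0,\qquad1+\frac{\phi''(1)}{\phi'(1)}\ge\lambda_0.\tag{4.4}$$

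Call two roots $x_j,x_k$ *distant* if they differ and $\lambda_{jk}<\lambda_0$, and *close* otherwise. Since $R\kappa^{\rho_{jk}}=(\Lambda R^{-\lambda_{jk}})^{\rho_{jk}}$, (4.2) gives
$$R\kappa^{\rho_{jk}}\to\infty\ \text{ for distant roots},\qquad R\kappa^{\rho_{jk}}\to0\ \text{ for distinct close roots}.\tag{4.5}$$
The orders $h_{jk}$ satisfy the ultrametric inequality, $\rho_{jk}$ is symmetric, and for fixed $j$ it increases strictly with $h_{jk}$. So closeness is an equivalence relation.

For $x_j\ne x_k$ there is a nonzero polynomial $V_{jk}$ such that
$$V(x_j(y)+y^{h_{jk}}X,y)=y^{2\rho_{jk}-2h_{jk}}(V_{jk}(X)+o(1))\qquad(y\to0).\tag{4.6}$$
Consider the shortest path, for the metric $|V_{jk}|^{1/2}|dX|$, from $0$ to the leading coefficient of $x_k-x_j$. On its first segment, $V_{jk}\,dX^2$ is a positive multiple of a fixed unimodular number $\omega_{jk}$ (see Appendix B).

**Proposition 4.1.** *Let $\Theta$ be smooth and real, and let $\psi-\Theta$ have a local maximum at $\zeta_0$. Suppose $z_0=2i\,\partial_\zeta\Theta(\zeta_0)\ne0$. Then*
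$$\omega_{jk}\,\zeta_0^2\,z_0^{2\rho_{jk}}\in(-\infty,0)\tag{4.7}$$
*for some pair of distant roots and some determination of the power.*

In Sections 5 and 6 we assume that (4.7) fails for all such pairs and determinations, and reach a contradiction.

## 5. The Frozen Equation

Put $y_*=\kappa z_0$, and fix the determination of the roots on $|y-y_*|\le|y_*|/2$. Choose one root in each closeness class, and let $\tilde x_j$ be the one chosen in the class of $x_j$. Set
$$\xi_j=\tilde x_j(y_*),\qquad\Pi(x)=(R\zeta_0)^2\prod_{j=1}^{2q-2}(x-\xi_j),\qquad\sigma=\kappa^{\frac1{q-1}}+\big(\sqrt\Lambda/R\big)^{\frac1q}.$$
Then $|\xi_j|\le C\sigma$, $R\sigma^q\to\infty$ and $\sigma^q=o(\kappa)$. For $p\in\mathbb C$ let
$$J(p,r)=Rr\prod_j(|p-\xi_j|+r)^{1/2},$$
and define the local scale $\ell=\ell(p)$ by $J(p,\ell)=1$. Note that $\ell\le R^{-1/q}=o(\sigma)$.

**Lemma 5.1.** *The following hold uniformly for $p\in\mathbb C$ and $|y-y_*|\le|y_*|/2$.*

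(a) *$x_k(y)-\tilde x_k(y)=o(|p-\xi_k|+\ell(p))$.*

(b) *If $\xi_j\ne\xi_k$, then $(|p-\xi_j|+|p-\xi_k|)/\ell(p)\to\infty$.*

*Proof.* The function $J$ increases with $r$. It changes by a bounded factor when $r$ is doubled or $p$ moves by $O(r)$. If $x_j$ is a chosen root and $x_k\ne x_j$, then $J(\xi_j,\kappa^{h_{jk}})\le CR\kappa^{\rho_{jk}}$, and the two sides are comparable when the roots are distant.

If (a) failed with $\tilde x_k=x_j$, we would get $1=J(p,\ell)\le CR\kappa^{\rho_{jk}}$. If (b) failed, we would get $R\kappa^{\rho_{jk}}\le CJ(p,\ell)=C$. Both contradict (4.5). ∎

The next lemma is the only place where the failure of (4.7) is used. It is proved in Appendix B.

**Lemma 5.2.** *For a large fixed $M$ and all large $n$, there is a compact path $\Gamma$ from $-\delta_1$ to $\delta_1$ with the following properties.*

(i) *It coincides with $I$ outside the disc $|x|<2M\sigma$.*

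(ii) *For $p\in\Gamma$, the second smallest of the $2q-2$ numbers $|p-\xi_j|$ is at most $C$ times the smallest.*

(iii) *Let $p=p_n\in\Gamma$, with $|p|\le\frac34\delta_1$. Along a subsequence, $\ell^2\Pi(p+\ell X)$ converges to a polynomial $\Pi_\infty$. For $c>0$, no nonzero solution of $\mathcal G''=c\,\Pi_\infty\mathcal G$ is bounded on the set $\Gamma_\infty$ of limits of sequences in $(\Gamma-p)/\ell$.*

The path has to move with the roots. For $|y-y_*|\le|y_*|/2$ there are maps $T_y:\mathbb C\to\mathbb C$, equal to the identity for $|x|\ge M\sigma$, such that
$$T_y(\xi_j)=\tilde x_j(y),\qquad\operatorname{Lip}(T_y-\mathrm{id})\le C\frac{|y-y_*|}\kappa,\qquad|T_y-T_{y'}|\le C\sigma\frac{|y-y'|}\kappa.\tag{5.1}$$
Indeed, by (2.2) the map $\xi_j\mapsto\tilde x_j(y)-\xi_j$ has Lipschitz constant at most $C|y-y_*|/\kappa$. Extend its real part by
$$\min_j\big(\operatorname{Re}(\tilde x_j(y)-\xi_j)+C\kappa^{-1}|y-y_*||x-\xi_j|\big),$$
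and its imaginary part in the same way. Then multiply by a cutoff at scale $\sigma$ and add the identity.

## 6. Proof of Proposition 4.1

Add $|\zeta-\zeta_0|^2$ and a constant to $\Theta$. We may then assume that, on a small closed disc $\mathcal D$ centered at $\zeta_0$, we have $\psi\le\Theta$ with equality exactly at $\zeta_0$. Put $y(\zeta)=2i\kappa\,\partial_\zeta\Theta(\zeta)$.

For $p\in\Gamma$ and a large constant $K$, let
$$\mu_p(r)=R\prod_j(|p-\xi_j|+\ell(p)+r)^{1/2},\qquad W_p(r)=K\int_0^r\mu_p.$$
We maximize
$$\mathcal M(p,t,\zeta)=\log|F(T_{y(\zeta)}(p)+t,R\zeta)|-W_p(|t|)-\Lambda\Theta(\zeta)$$
over $p\in\Gamma$, $\zeta\in\mathcal D$ and $t\in\mathbb C$ with $W_p(|t|)\le\Lambda$.

Call $p$ *outer* if $|p|\ge2M\sigma$, and *inner* otherwise. We always have $W_p(r)\ge KRr^q/q$, so $|t|\le C\kappa^{1/q}$. For outer $p$ we have $W_p(r)\ge cKRr(|p|+r)^{q-1}$.

**Step 1: location of the maximum.** Apply Lemma 3.2, with $x'=p$ if $p$ is outer and $x'=0$ if $p$ is inner. For large $K$ the exponent in (3.3) is at most $\frac12W_p(|t|)+o(\Lambda)$.

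Consider any sequence $(p,t,\zeta)$ with $\zeta\to\zeta_\infty$ and $W_p(|t|)/\Lambda\to w$. Using (4.2) and (4.3), and then letting $\epsilon\to0$, we find
$$\limsup\Lambda^{-1}\mathcal M\le\psi(\zeta_\infty)-\Theta(\zeta_\infty)-w/2.\tag{6.1}$$

On the other hand, $\max\mathcal M\ge-o(\Lambda)$. Indeed, there are $x''\in I$ and $\zeta\to\zeta_0$ with $\Lambda^{-1}\log|F(x'',R\zeta)|\to\Theta(\zeta_0)$. If $|x''|\ge2M\sigma$, take $p=x''$ and $t=0$. Otherwise use (3.3) with $x'=2M\sigma\in\Gamma$, and let $\epsilon\to0$ after $n\to\infty$. Here the exponent is $O(R\sigma^q)=o(\Lambda)$, and $F_x$ is bounded by Cauchy's inequality on $|t|\le1/R$, where $W_{x'}$ is bounded.

Now let $(p,t,\zeta)$ be a maximum point, and put
$$y^0=y(\zeta),\qquad x^0=T_{y^0}(p)+t,\qquad\eta^0=R\zeta.$$
By (6.1), $\zeta\to\zeta_0$ and $W_p(|t|)=o(\Lambda)$. In particular $y^0/y_*\to1$. Also $|F(x^0,\eta^0)|\ge e^{-C\Lambda}$, so (F3) gives $|p|\le\frac34\delta_1$. By (5.1) and Lemma 5.1(a),
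$$T_{y^0}(p)-x_j(y^0)=p-\xi_j+o(|p-\xi_j|+\ell).\tag{6.2}$$

**Step 2: the scales.** Put
$$\mu=\mu_p(|t|),\qquad d=\min_j|p-\xi_j|+\ell+|t|,\qquad\vartheta=\kappa\min(1,d/\sigma).$$
Note that $\mu d\ge\mu\ell\ge1$. We claim that
$$\frac\Lambda{(R\vartheta)^2}\to0,\qquad\text{and, for inner }p,\qquad\frac{\mu\sigma}{R\vartheta}\to0.\tag{6.3}$$
If $d\ge\sigma$, then $R\vartheta=\Lambda$. For inner $p$ we have $\mu\le CR\kappa^{(q-1)/q}$, so the second quotient is $O(\sigma\kappa^{-1/q})=o(1)$. If $d<\sigma$, Lemma 5.2(ii) gives $\mu\le CRd\sigma^{q-2}$, and therefore
$$\frac\Lambda{(R\vartheta)^2}=\frac{\sigma^2}{\Lambda d^2}\le\frac{\mu\sigma^2}{\Lambda d}=\frac{\mu\sigma}{R\vartheta}\le C\frac{\sigma^q}\kappa\to0.$$

**Step 3: compactness.** Define
$$\mathcal G_n(X,\tau)=e^{iy^0\tau}\,\frac{F(x^0+X/\mu,\ \eta^0+\tau)}{F(x^0,\eta^0)}.$$
Fix $A$, and let $|X|\le A$ and $|\tau|\le cR$. Write $x^0+X/\mu=T_{y(\zeta+\tau/R)}(p)+t'$. By (5.1), $t'=t+X/\mu+O(\sigma|\tau|/R)$, and the last term is absent for outer $p$.

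We have $\mu_p(|t|+r)\le\mu(1+\mu r)^{q-1}$. For inner $p$ we also have $\mu_p=O(R\kappa^{(q-1)/q})$ on the range concerned. Hence
$$W_p(|t'|)-W_p(|t|)\le C_A+o(\kappa)|\tau|.$$
In particular $W_p(|t'|)\le\Lambda$, so $t'$ is admissible. The factor $e^{iy^0\tau}$ cancels the linear part of $\Lambda\Theta$, and maximality gives
$$\log|\mathcal G_n|\le W_p(|t'|)-W_p(|t|)+C\Lambda|\tau|^2/R^2\le C_A+C\kappa|\tau|.\tag{6.4}$$

Use the first inequality with $\tau=Z/\vartheta$. By (6.3), the functions $\mathcal G_n(X,Z/\vartheta)$ are locally bounded on $\mathbb C^2$, and their limit is bounded in $Z$ for each $X$. By Liouville's theorem, the limit is an entire function $\mathcal G$ of $X$ alone. It satisfies
$$\mathcal G(0)=1,\qquad\log|\mathcal G(X)|\le\liminf\big[W_p(|t+X/\mu|)-W_p(|t|)\big].\tag{6.5}$$

At $\tau=0$ and $|X|\le A$, we deduce
$$|\partial_\tau^k\mathcal G_n|\le C_Ak!\,\vartheta^k\ \text{ for all }k,\qquad\vartheta^{-k}\partial_\tau^k\mathcal G_n\to0\ \text{ for each }k\ge1.\tag{6.6}$$
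We also have
$$|\partial_\tau^k\mathcal G_n|\le C_A(\delta_0/2)^k\qquad\text{for all }k.\tag{6.7}$$
For $4k/\delta_0\le cR$, this follows from (6.4) and Cauchy's inequality with radius $4k/\delta_0$. For larger $k$, it follows from (F2) with $f=(y-y^0)^k$, since $\delta\le\delta_0/4$ and $\Lambda=o(R)$.

**Step 4: the limit equation.** Let $x=x^0+X/\mu$, $|X|\le A$ and $|y-y^0|\le2\delta_0$. By (2.1), the roots at $y$ can be labeled so that
$$|x_j(y)-x_j(y^0)|\le C\sigma|y-y^0|/\kappa\le Cd\,|y-y^0|/\vartheta.$$
Together with (6.2), this gives
$$|V(x,y)|\le C_A(\mu/R)^2(1+|y-y^0|/\vartheta)^{2q-2}.$$
Use Cauchy's inequality for $V_y$, and then (H2). For $|y-y^0|\le\delta_0$, the two lower order terms of $\mu^{-2}\mathcal V(x,y;\eta^0)$ are bounded by
$$C_A\Big(\frac1\mu+\frac1{R\vartheta}\Big)(1+|y-y^0|/\vartheta)^{2q-2}.$$
The first bracket tends to $0$, by $\mu\ge R^{1/q}$ and (6.3).

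Expand $\mu^{-2}\mathcal V=\sum_k\mathcal V_k(X)(y-y^0)^k$. These bounds give $|\mathcal V_k|\le C\vartheta^{-k}$ and $|\mathcal V_k|\le C\vartheta^{2-2q}\delta_0^{-k}$. By (3.1),
$$\partial_X^2\mathcal G_n=\sum_k\mathcal V_k\,(i\partial_\tau)^k\mathcal G_n+o(1)\qquad\text{at }\tau=0.$$
The terms with $k\geq 1$ are negligible:

* Those with $1\le k\le2q-2$ tend to $0$ by (6.6).
* Those with $2q-2<k\le\delta_0/(2\vartheta)$ are bounded by $Ck!\,\vartheta^{k-2q+2}\delta_0^{-k}$, and their sum is $O(\vartheta)$.
* The others have sum $O(\vartheta^{2-2q}2^{-\delta_0/(2\vartheta)})$ by (6.7).

Therefore
$$\mathcal G''=\mathcal V_\infty\mathcal G,\qquad\mathcal V_\infty(X)=\lim(\eta^0/\mu)^2\,V(x^0+X/\mu,y^0).$$
By (6.2), $|\mathcal V_\infty(0)|\le|\zeta_0|^2\sup|E|$. This bound does not depend on $K$.

**Step 5: the contradiction.** Suppose first that $\mu|t|\to\infty$ and $\bar t/|t|\to\omega$. Then (6.5) reads $|\mathcal G(X)|\le|e^{K\omega X}|$, so $\mathcal G=e^{K\omega X}$. This gives $K^2=|\mathcal V_\infty(0)|$, which is false for large $K$.

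Suppose instead that $\mu|t|$ is bounded. Then $|t|=O(\ell)$, and $\mu\ell$ is bounded above and below. After an affine change of $X$, the function $\mathcal G$ is the limit of
$$F(T_{y^0}(p)+\ell X,\eta^0)/F(x^0,\eta^0).$$
By (6.2) it solves $\mathcal G''=c\,\Pi_\infty\mathcal G$, with $c=\lim E(p,0)>0$.

Maximality gives $|F(T_{y^0}(p'),\eta^0)|\le|F(x^0,\eta^0)|$ for all $p'\in\Gamma$. Since $\operatorname{Lip}(T_{y^0}-\mathrm{id})\to0$, we get $|\mathcal G|\le1$ on $\Gamma_\infty$. As $\mathcal G\not\equiv0$, this contradicts Lemma 5.2(iii). ∎

## 7. End of the Proof of Theorem 2

We show that Proposition 4.1 is incompatible with (4.4). For small $\epsilon>0$, put
$$\Theta_0=\Phi+\epsilon|\zeta-\zeta_*|^2,\qquad v=\psi-\Theta_0$$
on a fixed small closed disc centered at $\zeta_*$. For $\beta\in\mathbb R^2$ with $|\beta|\le\epsilon^2$, every maximum point of $v-\beta\cdot\zeta$ lies within distance $\epsilon$ of $\zeta_*$. Let $\mathcal Z$ be the compact set of all these points.

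Let $l_1,l_2$ be affine functions with gradients $\beta_1,\beta_2$ that touch $v$ from above at $\zeta_1,\zeta_2\in\mathcal Z$. Since $\Delta v\ge-C$, the nonnegative function $l_j-v$ has mean at most $Cr^2$ on the disc $B(\zeta_j,2r)$. For $r\ge|\zeta_1-\zeta_2|$, it follows that $|l_1-l_2|$ has mean $O(r^2)$ on $B(\zeta_1,r)$. Hence $|\beta_1-\beta_2|\le C|\zeta_1-\zeta_2|$.

So $\beta$ is a Lipschitz function on $\mathcal Z$ whose image is a disc. Consequently $\mathcal Z$ has positive measure.

On $\mathcal Z$ the vector $\mathbf g=\nabla\Theta_0+\beta$ is close to $\nabla\Phi(\zeta_*)\ne0$. If there are no distant roots, this already contradicts Proposition 4.1. Otherwise, (4.7) says that $\mathbf g$ is a real multiple of $\nabla H$ for one of finitely many harmonic functions
$$H=\operatorname{Re}(c\,\zeta^\lambda),\qquad|c|=1,\quad\lambda=\lambda_{jk}<\lambda_0.$$
Fix $H$ such that $\mathbf g=f\nabla H$ on a subset $\mathcal Z'$ of positive measure.

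Let $\hat v$ be the concave envelope of $v$. On $\mathcal Z$ we have $\hat v=v$, and $\beta$ is a supergradient of $\hat v$. By Alexandrov's theorem there is a density point $\zeta_1\in\mathcal Z'$ at which $\hat v$ has a second order expansion and its supergradients have the corresponding first order expansion.

Put $\mathbf M=D^2(\Theta_0+\hat v)(\zeta_1)$. Then $\mathbf M\le D^2\Theta_0$. Also $\operatorname{tr}\mathbf M\ge0$, because $\Theta_0+\hat v$ touches the subharmonic function $\psi$ from above. Differentiating $\mathbf g=f\nabla H$ along $\mathcal Z'$, and using the symmetry of $\mathbf M$, we get
$$\mathbf M=fD^2H+f_1\nabla H\otimes\nabla H$$
for some real $f_1$. Taking traces gives $f_1\ge0$. Hence $D^2\Theta_0\ge fD^2H$ at $\zeta_1$. In the radial direction $\mathbf e$, this reads
$$\partial_r^2\Theta_0\ge f\,\partial_r^2H=(\lambda-1)\frac{\mathbf g\cdot\mathbf e}{|\zeta_1|}.$$
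Let $\epsilon\to0$ along a sequence on which $\lambda$ is constant. We obtain $1+\phi''(1)/\phi'(1)\le\lambda<\lambda_0$, contrary to (4.4). Proposition 3.3 is proved.

Now let $u\in G^s$, and let $s'$ be the largest element of $\{1\}\cup\Sigma(L)$ not exceeding $s$. It remains to show that $u\in G^{s'}$, and we may assume $s'<s$.

Inequality (3.2) with $k\approx c\eta^{1/s}$ gives the hypothesis of Proposition 3.3. Lemma 3.1(ii), applied to both $U^+$ and $U^-$, then gives $|\partial_y^ku|\le C^{k+1}k!^{s'}$ near $0$. So the $G^{s'}$ wave front set of $u$ contains only multiples of $dx$. These covectors are non-characteristic, and [14, Theorem 8.6.1] gives $u\in G^{s'}$. ∎

## 8. Proof of Theorem 1

For $L=-P$ we have $\Sigma(L)=\{s_0\}$, so Theorem 2 gives the upper bound. We prove the lower bound.

Let $t=s_0\eta^{1/s_0}$ and
$$\mathcal A=\eta^{-2/q}D_x^2+\eta^{2-2/q}\big(x^{2q-2}+D_\eta^{2a}\big).$$
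By (1.1), $\eta^{2-2/q}D_\eta^{2a}=D_t^{2a}+\sum_{k<2a}O(t^{-1})D_t^k$. Norms below are taken in $L^2(dx\,dt)$.

**Lemma 8.1.** *There is $\nu$ such that every interval $[n,n+1]$, with $n$ large, contains a number $K$ for which*
$$\sum_{k\le2a}\|e^{Kt}D_t^kv\|\le K^\nu\|e^{Kt}\mathcal Av\|,\qquad v\in C_0^\infty(\{t>K^\nu\}).$$

*Proof.* The eigenvalues $\mu_j$, $j\geq0$, of $Q=D_X^2+X^{2q-2}$ are positive. Comparison with the harmonic oscillator gives $\mu_j\ge2j$. The roots of the equations $z^{2a}=-\mu_j$ satisfy $|\operatorname{Im}z|\ge c|z|$, so only $O(n^{2a})$ of them have $|\operatorname{Im}z|\le n+2$. Choose $K\in[n,n+1]$ at distance at least $cn^{-2a}$ from all their imaginary parts.

For real $\tau$ and each root $z$, we then have $|\tau+iK-z|\ge cK^{-2a-1}(1+|\tau|+|z|)$. Multiply over the $2a$ roots belonging to $\mu_j$. The spectral theorem and the standard bound $\|D_X^2v\|+\|X^{2q-2}v\|\le C\|Qv\|$ give
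$$\|D_X^2v\|+\|X^{2q-2}v\|+\sum_{k\le2a}\|D_t^kv\|\le K^C\big\|\big(Q+(D_t+iK)^{2a}\big)v\big\|.$$

On an interval $|t-t_0|\le l$, put $X=\eta(t_0)^{1/q}x$. Then $e^{Kt}\mathcal Ae^{-Kt}$ differs from the operator on the right by a combination of the operators on the left, with coefficients $O(K^{2a}l/t_0)$.

Use a partition $\sum\chi_j(t)^2=1$ at scale $l$. The commutators have order less than $2a$ in $D_t$ and coefficients $O(K^{2a}/l)$. All errors are absorbed if $l$ is a large power of $K$ and $t_0$ exceeds a still larger power. Summing the squares of the local estimates proves the lemma. ∎

Let $w=\chi(x)\eta^2F$, where $\chi$ is a cutoff supported inside $I$ and equal to $1$ for $|x|\le\delta_1/2$. Transforming $PU=0$ and using (F3), we get $\mathcal Aw=O(e^{-c\eta})$ for real $\eta\ge1$. The contour used in Lemma 3.1(i) shows that all derivatives of $w$ grow at most polynomially.

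Let $\mathcal E(t)$ be the norm of $w$ in $H^{2a}((t,t+1);L^2_x)$. By interpolation, each of $\mathcal E(t)$ and $\sup_{I\times(t,t+1)}|w|$ is at most $Ct^C$ times a fixed positive power of the other.

Suppose that $\liminf t^{-1}\log\mathcal E(t)=-\infty$. Increase $\nu$ so that $\nu(s_0-1)>1$. Then $e^{Kt}\mathcal Aw$ is bounded in $L^2(t>K^\nu)$, uniformly in $K$. Apply Lemma 8.1 to $w$, cut off in the intervals $(K^\nu,K^\nu+1)$ and $(t',t'+1)$. Let $t'\to\infty$ along a sequence on which $e^{Kt'}\mathcal E(t')\to0$. We obtain
$$\mathcal E(t)\le K^Ce^{-K(t-K^\nu-1)},\qquad t>K^\nu+1.$$
Choosing $K^\nu\approx t/2$ gives $\mathcal E(t)\le C\exp(-ct^{1+1/\nu})$. Hence $N(\eta)\le C\exp(-c\eta^{1/s})$ for some $s\in(1,s_0)$. By Proposition 3.3, $N$ decays exponentially.

If this happens for both $U^+$ and $U^-$, then $u$ is analytic, as in Section 7. Otherwise, after a reflection if necessary, $\mathcal E(t)\ge e^{-Ct}$ for all large $t$.

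In that case, for each large $k$ there is $\eta$ comparable to $k^{s_0}$ with $N(\eta)\ge e^{-Ck}$. Since $s_0>1$, (3.2) yields $m_k\ge c^kk^{s_0k}$. As $I$ and $\delta$ can be taken arbitrarily small, the theorem follows. ∎

## 9. Proof of Theorem 3

The roots are $\pm iy^2$ and $\pm iy^3$, and $\rho_{jk}$ takes the values $6$ and $8$. On the ray $y=-i\tau$, the operator $L$ becomes the mixed type operator
$$\mathcal L=\partial_x^2-\partial_\tau H\partial_\tau,\qquad H=r^2(x^2-\tau^6),\qquad r=(x^2+\tau^4)^{1/2}.$$
We construct a solution that is flat at $\tau=0$ and take its Cauchy transform.

**An a priori estimate.** We work in $\{|x|<1,\ 0<\tau<\tau_0\}$. We choose a small $\epsilon$ first, and then $\tau_0$. Put
$$w=e^{-\epsilon\tau^{-7}/7},\qquad\theta=w'/w=\epsilon\tau^{-8},\qquad H_+=r^2(x^2+\tau^6),$$
$$\xi=\theta x^2r,\qquad\beta=2x^2r+48/\theta.$$
For real $v\in C_0^\infty$, integration by parts gives
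$$2\int w\,\mathcal Lv\,(\beta v_\tau-xv_x-25v)=\int w\,(A_1v_x^2-2A_2v_xv_\tau+A_3v_\tau^2+A_4v^2),$$
where
$$A_1=2\xi+99+\beta_\tau,\qquad A_2=\beta_x+\theta xH,$$
$$A_3=(2\xi-1)H+xH_x+\beta_\tau H-\beta H_\tau,\qquad A_4=25\big(\theta^2H+(\theta H)_\tau\big).$$
As $\tau_0\to0$ we have $\theta\tau\to\infty$. So the terms with a $\tau$-derivative in $A_1$, $A_3$, $A_4$ are respectively $o(\xi+1)$, $o((\xi+1)H_+)$ and $o(\theta^2H_+)$.

We have $|A_2|\le(\xi+7)H_+^{1/2}$ and
$$(2\xi-1)H+xH_x=2\xi H+H_++2x^2(x^2-\tau^6)\ge\tfrac34(2\xi+1)H_+.$$
For the last inequality, note that $H\ge\frac34H_+$ when $x^2\ge7\tau^6$, while $\xi\le14\epsilon$ otherwise. Since
$$\tfrac34(2\xi+99)(2\xi+1)\ge\tfrac32(\xi+7)^2,$$
the form in $(v_x,v_\tau)$ is at least $c(v_x^2+H_+v_\tau^2)$, with $c$ independent of $\epsilon$.

The same two cases give $A_4\ge\epsilon^2\tau^{-12}x^2-C\epsilon^2\tau^{-6}$. For small $\epsilon$, the negative term is absorbed by the harmonic oscillator inequality
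$$\int(v_x^2+\epsilon^2\tau^{-12}x^2v^2)\,dx\ge\epsilon\tau^{-6}\int v^2dx.$$
As $\beta\le CH_+^{1/2}$, the Cauchy–Schwarz inequality yields $\int wv^2\le C\int w(\mathcal Lv)^2$.

**A flat solution.** Take a smooth $f\ge0$, $f\not\equiv0$, supported in a closed disc inside the elliptic region $\{|x|<\tau^3\}$. By the estimate and duality, there is $\varphi$ with
$$\mathcal L\varphi=f,\qquad\int w^{-1}\varphi^2<\infty.$$
Because of this decay, the extension of $\varphi$ by zero to $\tau\le0$ solves $\mathcal L\varphi=0$ near $\tau=0$.

The origin belongs to the support of $\varphi$. Otherwise, by analyticity, $\varphi$ would vanish in the elliptic region outside the disc. Since $\mathcal L$ is in divergence form, this would give $\int f=0$.

**The Cauchy transform.** Let $\chi$ be a cutoff with small support, equal to $1$ near $\tau=0$. Set
$$u_0(x,y)=\int\frac{\chi(\tau)\varphi(x,\tau)}{y+i\tau}\,d\tau.$$
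For real $y$,
$$\|\partial_y^ku_0(\cdot,y)\|_{L^2}\le Ck!\sup_\tau\tau^{-k-1}w^{1/2}\le C^{k+1}k!^{8/7}.$$
Write $y'=-i\tau$ and use the equation for $\varphi$. Apart from terms containing derivatives of $\chi$, the function $Lu_0$ is the integral of $\chi\varphi$ against
$$\frac{2(V(x,y)-V(x,y'))}{(y-y')^3}-\frac{V_y(x,y)+V_y(x,y')}{(y-y')^2}.$$
This is a polynomial. So $Lu_0$ is holomorphic in $y$ near $0$, with values in $L^2_x$. By (CK), $Lu_0=Lu_1$ for some $u_1$ holomorphic in $y$ near $0$.

Then $u=u_0-u_1$ solves $Lu=0$, and $u\in G^{8/7}$ by the wave front argument of Section 7. If $u$ were analytic, $u_0$ would have no jump across the negative imaginary axis near the origin, and $\varphi$ would vanish near $0$. So $u$ is not analytic, and Theorem 2 gives $s(u)=8/7$. ∎

## A. Appendix: Reduction to Normal Form

Let $X_1,\dots,X_m$ be analytic and bracket generating, and suppose they do not span $\mathbb R^2$ at $0$. Choose a function $x$ with $\sum(X_jx)^2>0$ at $0$. Let $y$ be a first integral of $\sum(X_jx)X_j$ with $dy\neq0$. In these coordinates,
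$$X_j=a_j\partial_x+c_j\partial_y,\qquad A=\sum a_j^2>0,\qquad\sum a_jc_j=0.$$
Put $V=\sum c_j^2/A$. If $V(x,0)\equiv0$, all the fields would be tangent to $y=0$. So (H1) holds.

For a positive analytic density $\varpi$,
$$-\sum X_j^*X_j=\varpi^{-1}\big(\partial_x\,\varpi A\,\partial_x+\partial_y\,\varpi AV\,\partial_y\big).$$
After division by $A$, the coefficient $b$ lies in the ideal $(V,V_y)$. So (H2) holds.

Passing to $\sum X_j^2$ adds a combination of the $c_j$ to $b$. When $m=2$, we have $(c_1,c_2)=f\cdot(-a_2,a_1)$ with $f$ analytic and $V=f^2$. So (H2) holds again.

## B. Appendix: Construction of the Path

We prove Lemma 5.2, using the following facts from [18].

For a nonzero polynomial $\Pi$, the metric $|\Pi|^{1/2}|dx|$ on $\mathbb C$ is complete. It is flat, with local coordinate $w=\int\Pi^{1/2}dx$, except for a cone angle $(\nu+2)\pi$ at each zero of order $\nu$. Any two points are joined by a unique shortest path. This path consists of finitely many straight segments, and along each of them $\arg(\Pi\,dx^2)$ is constant. It breaks only at zeros, where both angles are at least $\pi$.

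By uniqueness and Ascoli's theorem, shortest paths converge when their endpoints converge and the polynomials converge to a nonzero polynomial. The convergence is $C^1$ away from the zeros. We call a direction *vertical* if $\Pi\,dx^2<0$ along it.

**A path with no vertical direction.** Let $\Gamma_0$ be the shortest path from $-M\sigma$ to $M\sigma$, continued along $I$.

Rescale by $M\sigma$. As $M\to\infty$, the normalized metric tends to $|x|^{q-1}|dx|$, uniformly in $n$. For this metric the shortest path from $-1$ to $1$ is the real segment. So, for large $M$, (i) holds and the corners at $\pm M\sigma$ are small. Moreover $\arg(\Pi\,dx^2)$ is close to $2\arg\zeta_0$ on the real parts of $\Gamma_0$ and on the two adjacent segments.

Every other segment joins two distinct zeros, which come from distant chosen roots $x_j,x_k$. Put $x=\xi_j+y_*^{h_{jk}}X$. Replacing each root by its representative does not change the limit in (4.6), so
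$$\Pi\,dx^2=E(0,0)^{-1}(R\zeta_0)^2y_*^{2\rho_{jk}}\big(V_{jk}(X)+o(1)\big)dX^2.$$
The segment converges to the path that defines $\omega_{jk}$. Therefore $\arg(\Pi\,dx^2)$ on it tends to $\arg(\omega_{jk}\zeta_0^2z_0^{2\rho_{jk}})$, which differs from $\pi$ by assumption.

Thus, away from the zeros, $\Gamma_0$ is locally a graph $\operatorname{Im}w=f(\operatorname{Re}w)$. Its Lipschitz constant is at most some $C_0\ge1$ independent of $n$.

**Avoiding simple zeros.** Let $\xi$ be a simple zero. Let $\mathcal B$ be the flat ball about $\xi$ whose radius $l$ is one tenth of the flat distance to the other zeros. By Lemma 5.1(b), $l\to\infty$. These balls are disjoint and, for large $M$, lie in $|x|<M\sigma/2$.

Suppose that $\Gamma_0$ comes within flat distance $\epsilon_0l$ of $\xi$, where $\epsilon_0$ is small in terms of $C_0$. Three vertical rays divide $\mathcal B$ into sectors. The chord $\Gamma_0\cap\mathcal B$ joins two different sectors, and any two of the three are adjacent.

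Map the union of these two sectors by $w$ onto a disc slit along the negative imaginary axis. The chord becomes a graph with $f(0)\ge0$. Replace $f(t)$ by
$$\max\big(f(t),\ \epsilon_0l-2C_0|t|\big).$$
This changes $f$ only for $|t|\le\epsilon_0l$. The new graph is $2C_0$-Lipschitz and stays at flat distance at least $cl$ from $\xi$.

Let $\Gamma$ be the path obtained by doing this at each simple zero. Let $d_\xi$ be the Euclidean distance from $\xi$ to the other zeros. On $|x-\xi|\le d_\xi/2$, the function $|\Pi|$ is comparable to $|\Pi'(\xi)||x-\xi|$. So $\Gamma$ stays at Euclidean distance at least $cd_\xi$ from $\xi$. This proves (ii), which is trivial when the nearest zero is multiple.

**The limits.** By the definition of $\ell$, we may assume that $\ell^2\Pi(p+\ell X)$ converges to a nonzero polynomial $\Pi_\infty$. By Lemma 5.1(b) and (ii), it is either constant or a multiple of $(X-X_0)^\nu$ with $\nu\ge2$. We absorb the constant $c>0$ of (iii) into $\Pi_\infty$.

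In the first case, $\Gamma_\infty$ contains a Lipschitz graph over the whole axis $\operatorname{Re}w$. No nonzero combination of $e^w$ and $e^{-w}$ is bounded on it.

In the second case, the balls $\mathcal B$ and the points $\pm M\sigma$ go to infinity under the rescaling. So $\Gamma_\infty$ contains a complete shortest line of the cone metric, with non-vertical ends. It is either a straight line missing the vertex, or a pair of rays from the vertex making angles at least $\pi$ on both sides. The vertical rays divide the cone into $\nu+2$ open sectors of angle $\pi$. Hence the two ends lie in different sectors, and a solution bounded on $\Gamma_\infty$ is recessive in both.

An affine change reduces the equation to $\mathcal G''=X^\nu\mathcal G$. The solution recessive along the positive axis is the entire function
$$\mathcal G_0(X)=X^{1/2}K_{1/(\nu+2)}\Big(\tfrac2{\nu+2}X^{(\nu+2)/2}\Big),$$
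where $K_{1/(\nu+2)}$ is the modified Bessel function. Its series expansion shows that $\mathcal G_0(0)\mathcal G_0'(0)\ne0$.

The recessive solutions in the various sectors are the multiples of $\mathcal G_0(e^{2\pi ik/(\nu+2)}X)$, $0\le k\le\nu+1$. These functions have distinct logarithmic derivatives at $0$, so no two are proportional. This proves (iii). ∎
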